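\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Generation by prefix reversals]{Generation of finite symmetric and alternating groups by prefix reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the sets of prefix reversals which generate the symmetric group $S_n$ or the alternating group $A_n$. Previously the answer was known for sets of three reversals and for sets of more than $n/2$ reversals. We prove that a primitive group generated by any number of prefix reversals either contains $A_n$ or is dihedral of prime degree, and we show that primitivity is decided by a Euclidean algorithm on the lengths of the reversals, together with a divisibility condition. Moreover, for $n\geq5$, we determine the sets of signed prefix reversals which generate the hyperoctahedral group, and we do the same for every wreath product $C_d\wr S_n$.
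\end{abstract}

\maketitle

\section{Introduction}

Let $[u,v]$ denote the set of integers $x$ with $u\leq x\leq v$, and let $S_n$ act on $\Omega=[1,n]$. For $0\leq k\leq n$ the \emph{prefix reversal} of \emph{length} $k$ is the permutation $r_k$ given by
\[
r_k(x)=k+1-x\quad\mbox{if } x\leq k,\qquad r_k(x)=x\quad\mbox{if } x>k.
\]
A \emph{set of lengths} of degree $n$ is a subset $K\subseteq[2,n]$ containing $n$, and we write
\[
G(K)=\la r_k\ :\ k\in K\ra\leq S_n.
\]
For questions of generation nothing is lost by these conventions, since $r_0=r_1=1$ and $r_n$ is the only prefix reversal which moves $n$. The Cayley graph of $S_n$ with respect to $r_2,\dots,r_n$ is the pancake graph, whose diameter is the subject of the pancake problem \cite{GP}. Here we are concerned with the following question: \emph{for which $K$ is $G(K)=S_n$?} In other words, which selections of flips suffice to sort every stack of pancakes?

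Restricted sets of prefix reversals were studied by D. W. Bass and I. H. Sudborough \cite{BS} as a source of interconnection networks of small valency. For $|K|=3$ they gave several necessary conditions and six families of generating sets. Further families were treated in \cite{B1,LZ}, and the case $|K|=3$ has recently been completed by S. A. Blanco, M. P. Golubyatnikov, E. V. Konstantinova, A. Luo and N. V. Maslova \cite{B2}. They prove that a primitive group generated by three distinct prefix reversals contains $A_n$, and they characterise the primitive triples arithmetically. For larger sets they prove that $G(K)=S_n$ whenever $|K|\geq\lfloor n/2\rfloor+1$, and that this bound is sharp. In this paper we answer the question for every $K$.

The general problem does not reduce to the problem for triples. For instance
\[
\la r_2,\ r_4,\ r_7,\ r_{10}\ra=S_{10},
\]
although the lengths $2,7,10$ give an imprimitive group and each of the other three triples gives an intransitive group. In fact there are arbitrarily large generating sets of prefix reversals with no transitive proper subset (Example~\ref{ex:irredundant}). The arguments of \cite{B2} rest on the product of the three generators having one long cycle, and we proceed differently. We show that the action of $G(K)$ on any system of blocks is again generated by prefix reversals, and we identify the primitive groups from the cycle type of a product of just two conjugate reversals.

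\subsection{A Euclidean algorithm for sets of lengths}\label{sub:alg}

The \emph{reduction} of $K$ consists in repeating the following step for as long as possible.

\begin{quote}
\emph{Suppose that the current set has at least two entries, and that its two largest entries $a>b$ satisfy $a\leq 2b$. Replace $a$ by $2b-a$, and discard the new entry if it is $0$ or $1$ or is already present.}
\end{quote}

\noindent The largest entry decreases at each step, so the reduction terminates. We say that $K$ is \emph{connected} if it terminates with the set $\{2\}$.

If $n$ is even we also follow the history of the entry $n$. We mark this entry, and whenever the marked entry is replaced, its replacement inherits the mark. A \emph{collision} is a step in which the new entry equals an entry already present and one of these two is marked. A connected set $K$ is \emph{split} if $n$ is even and no collision occurs.

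Finally, $K$ is \emph{divisible} if there is an integer $e$, with $1<e<n$, which divides every $k\in K$ such that $k>e$.

\subsection{Main results}\label{sub:main}

We begin with the generation criterion, which is proved in Section~\ref{sec:gen}.

\begin{thmA}
Let $K$ be a set of lengths of degree $n\geq4$. Then $G(K)\geq A_n$ if and only if $K$ is connected, not split, not divisible, and different from $\{n-1,n\}$. In this case
\[
G(K)=\left\{\begin{array}{ll}
A_n&\mbox{if $k\equiv0$ or $1\pmod 4$ for all $k\in K$,}\\
S_n&\mbox{otherwise.}
\end{array}\right.
\]
\end{thmA}

Some instances are worked out in Table~\ref{tbl:ex}, where an asterisk denotes the mark and a double arrow denotes a collision.

\begin{table}[ht]
\begin{tabular}{ll}\hline
Reduction of $K$&Conclusion\\ \hline
$\{2,4,7,10^*\}\Rightarrow\{2,4,7\}\to\{2,4\}\to\{2\}$&$G(K)=S_{10}$\\
$\{4,5,9\}\to\{4,5\}\to\{3,4\}\to\{2,3\}\to\{2\}$&$G(K)=A_9$\\
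$\{2,3,9,16^*\}\Rightarrow\{2,3,9\}$&not connected\\
$\{2,7,12,20^*\}\to\{2,4^*,7,12\}\to\{2,4^*,7\}\to\{2,4^*\}\to\{2\}$&split\\
$\{2,6,9,12^*\}\Rightarrow\{2,6,9\}\to\{2,3,6\}\to\{2,3\}\to\{2\}$&divisible, $e=3$\\ \hline
\end{tabular}
\medskip
\caption{Examples for Theorem A.}\label{tbl:ex}
\end{table}

Next we give the group theoretic result behind the criterion. It collects Propositions~\ref{reduction}, \ref{imprimitive} and~\ref{primitive}.

\begin{thmB}
Let $K$ be a set of lengths of degree $n\geq3$.
\begin{description}
\item[(a)] $G(K)$ is transitive if and only if $K$ is connected.
\item[(b)] If $G(K)$ is transitive, then it is imprimitive if and only if $K$ is split, or $K$ is divisible, or $K=\{n-1,n\}$ with $n$ composite.
\item[(c)] If $G(K)$ is primitive, then either $G(K)\geq A_n$, or $n$ is prime, $K=\{n-1,n\}$ and $G(K)$ is dihedral of order $2n$.
\end{description}
\end{thmB}

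Parts (a) and (b) are elementary. Part (c) depends on the classification of finite simple groups, through a theorem of S. Guest and P. Spiga \cite{GS}. None of our arguments requires a machine computation.

When the shortest reversal is not too short, the criterion takes a closed form, which for $|K|=3$ is case (2) of \cite[Theorem 4]{B2}. In general it can be tested far more quickly than the generators can be written down.

\begin{corC}
\begin{description}
\item[(a)] Let $|K|\geq3$, let $m$ be the second largest element of $K$, and suppose that $m+\min K\geq n$. Then $G(K)\geq A_n$ if and only if $\gcd\{n-k:k\in K\}=1$ and $K\setminus\{n\}$ contains an even number.
\item[(b)] Whether $G(K)=S_n$, and whether $G(K)=A_n$, can be decided in time polynomial in $|K|\log n$.
\end{description}
\end{corC}

Our last result concerns burnt pancakes \cite{CB,GP} and their analogues with $d$ colours \cite{BB2}. Let $d\geq2$, let $\zeta$ be a primitive complex $d$th root of unity, and view $C_d\wr S_n$ as a group of monomial matrices with respect to a basis $v_1,\dots,v_n$. For $1\leq k\leq n$ define
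\[
\tilde r_k(v_x)=\zeta\, v_{k+1-x}\quad\mbox{if } x\leq k,\qquad \tilde r_k(v_x)=v_x\quad\mbox{if } x>k.
\]
For $d=2$ these are the signed prefix reversals in the hyperoctahedral group. The following is proved in Section~\ref{sec:signed}.

\begin{thmD}
Let $n\geq5$ and $n\in K\subseteq[1,n]$. Then $\{\tilde r_k:k\in K\}$ generates $C_d\wr S_n$ if and only if $G(K\setminus\{1\})=S_n$ and, in case $d$ is even, $K$ contains both an odd number less than $n$ and a number congruent to $1$ or $2$ modulo $4$ (possibly the same number).
\end{thmD}

It is natural to ask what happens for reversals of arbitrary intervals. We leave this open, noting only that further primitive groups then appear (Example~\ref{ex:fano}).

\section{Arithmetic preliminaries}\label{sec:arith}

Throughout, if $|K|\geq2$, we denote by $m$ the second largest element of $K$ and we put
\[
\ell=n-m.
\]
In this section we interpret the three notions of Subsection~\ref{sub:alg}. The reduction is a palindromic counterpart of the algorithms which extend the theorem of Fine and Wilf to words with several periods \cite{CMR,TZ}.

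For $\varepsilon=\pm1$, a function $f$ with values in $\{\pm1\}$ is called \emph{$\varepsilon$-symmetric} on $[1,k]$ if $f(k+1-x)=\varepsilon f(x)$ for all $x\in[1,k]$. We say \emph{symmetric} if $\varepsilon=1$ and \emph{antisymmetric} if $\varepsilon=-1$.

\begin{lemma}\label{extend}
Let $b<a\leq2b$ and let $f:[1,b]\to\{\pm1\}$ be symmetric or antisymmetric on $[1,b]$. Then $f$ extends to an $\varepsilon$-symmetric function on $[1,a]$ if and only if $f$ is $\varepsilon$-symmetric on $[1,2b-a]$. The extension is then unique.
\end{lemma}

\begin{proof}
The map $x\mapsto a+1-x$ interchanges $[b+1,a]$ with the subset $[1,a-b]$ of $[1,b]$, and preserves $[a-b+1,b]$. Thus the new values of $f$ are forced, and the only condition is that $f(a+1-x)=\varepsilon f(x)$ for $x\in[a-b+1,b]$. Applying the symmetry on $[1,b]$ to both sides and putting $y=b+1-x$, this becomes $f(2b-a+1-y)=\varepsilon f(y)$ for $y\in[1,2b-a]$.
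\end{proof}

\begin{proposition}\label{reduction}
\begin{description}
\item[(a)] $G(K)$ is transitive if and only if $K$ is connected. In particular, if $G(K)$ is transitive and $n\geq3$, then $|K|\geq2$ and $\ell\leq m$.
\item[(b)] If $K$ is connected, then the following are equivalent:
\begin{description}
\item[(i)] $K$ is split;
\item[(ii)] some $f:\Omega\to\{\pm1\}$ is antisymmetric on $[1,n]$ and symmetric on $[1,k]$ for all $k\in K\setminus\{n\}$;
\item[(iii)] $G(K)$ preserves a partition of $\Omega$ into two parts.
\end{description}
\end{description}
\end{proposition}

\begin{proof}
(a) The functions $\Omega\to\{\pm1\}$ which are symmetric on $[1,k]$ for all $k\in K$ are those which are constant on the orbits of $G(K)$. Symmetry on $[1,k]$ is no restriction for $k\leq1$. Hence, by Lemma~\ref{extend}, if a step of the reduction takes $J$ to $J'$, then $G(J)$ has as many orbits on $[1,\max J]$ as $G(J')$ has on $[1,\max J']$. Now let $J$ be the final set. If $J=\{a\}$ then there are $\lceil a/2\rceil$ orbits, and this number is $1$ exactly when $a=2$. Otherwise the two largest entries satisfy $a>2b$, and $[b+1,a-b]$ is a non-empty proper invariant subset.

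(b) Every $r_k$ with $k<n$ fixes a point, and so it preserves both parts of an invariant partition with two parts. By transitivity $r_n$ must interchange them. Thus (iii) implies (ii), and the converse is clear.

Both (i) and (ii) require $n$ to be even, so assume this. The marked entry is then always even. If it is discarded without a collision, its value is $0$, and antisymmetry on the empty interval is no restriction. At each stage of the reduction we ask for a function which is antisymmetric on $[1,k]$ for the marked entry $k$, if there is one, and symmetric on $[1,k]$ for the other entries. By Lemma~\ref{extend}, a step which is not a collision does not affect the existence of such a function. At a collision the same lemma demands a function which is both symmetric and antisymmetric on a non-empty interval, and there is none. If no collision occurs, we arrive at a single condition on $[1,2]$, which can be satisfied.
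\end{proof}

A colouring as in (ii) is used in \cite[Theorem 2]{B2} for triples whose transpositions form a tree. The blocks in the next lemma also occur, for triples, in \cite{BS,B2}.

\begin{lemma}\label{divisible}
Suppose that $K$ is divisible, with $e$ as in the definition. Then $G(K)$ preserves the partition of $\Omega$ into $n/e$ intervals of size $e$. If $K$ is also connected, then $e$ divides $m$, and $e$ may be replaced by the greatest common divisor of the $i$ largest elements of $K$, for some $i\geq2$.
\end{lemma}

\begin{proof}
The reversal $r_k$ permutes these intervals if $e\mid k$, and preserves each of them if $k\leq e$. If $K$ is connected then $e\leq n/2\leq m$, so $e\mid m$. The number $e'=\gcd\{k\in K:k\geq e\}$ then satisfies $e\leq e'\leq m$, and it divides all elements of $K$ greater than $e'$.
\end{proof}

\section{Preliminaries on permutations}\label{sec:perm}

\subsection{Products of two reversals}

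Permutations are composed from right to left. We write $r_{[u,v]}$ for the permutation which reverses $[u,v]$ and fixes all other points.

Let $b<a\leq2b$, put $c=a-b$, and write $a=qc+\rho$ with $0\leq\rho<c$, so that $q\geq2$. The \emph{columns} of the pair $(a,b)$ are the $c$ sets
\[
\{i,\ i+c,\ i+2c,\ \dots\}\cap[1,a],\qquad 1\leq i\leq c.
\]
The \emph{height} of a column is its size, which is $q+1$ if $i\leq\rho$ and $q$ if $i>\rho$. Its least and greatest points are its \emph{bottom} and its \emph{top}. The bottoms form the interval $[1,c]$ and the tops form the interval $[b+1,a]$.

The next description is known. It appears in the proof of \cite[Theorem 4]{B2}; see also \cite{BB1} for the order of $r_ar_b$.

\begin{lemma}\label{columns}
The permutation $r_ar_b$ maps $x$ to $x+c$ for $x\leq b$. Each of its cycles on $[1,a]$ runs through one column, or through two columns of equal height, from bottom to top. For each height, at most one cycle consists of a single column.
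\end{lemma}

\begin{proof}
We have $r_ar_b(x)=x+c$ for $x\leq b$, and $r_ar_b(x)=a+1-x$ for $b<x\leq a$. Thus the top of the column with bottom $i$ is mapped to $\rho+1-i$ if $i\leq\rho$, and to $c+\rho+1-i$ if $i>\rho$. The columns are therefore permuted according to the reversals of $[1,\rho]$ and of $[\rho+1,c]$.
\end{proof}

We call a permutation $z$ \emph{separated} if $z=z_1z_2$, where $z_1$ and $z_2$ are non-identity permutations with disjoint supports and coprime orders. In this case $z_1$ and $z_2$ are powers of $z$, and no cycle of $z$ has length equal to the order of $z$.

\begin{lemma}\label{separated}
Let $c\geq2$.
\begin{description}
\item[(a)] If $k>c$, $c\nmid k$ and $k\neq2c-1$, then $r_{[c+1,k+c]}\,r_k$ is separated and has at most $c+1$ non-trivial cycles.
\item[(b)] If $c\geq3$, then $r_{[c+2,3c]}\,r_{2c-1}$ is separated and has $c$ non-trivial cycles.
\end{description}
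\end{lemma}

\begin{proof}
(a) The permutation is $\tau^2$, where $\tau=r_{k+c}\,r_k$. We apply Lemma~\ref{columns} to the pair $(k+c,k)$, for which $\rho>0$. Let $z_1$ and $z_2$ be the parts of $\tau^2$ on the columns of height $q+1$ and of height $q$, respectively. Their orders divide $q+1$ and $q$. Since $q+1\geq3$, we have $z_1\neq1$. If $z_2=1$, then $q=2$ and every column of height $2$ is a cycle of $\tau$. There is then only one such column, so $\rho=c-1$ and $k=2c-1$, which is excluded. Thus $\tau^2$ is separated.

A cycle of $\tau$ through two columns gives two cycles of $\tau^2$. A cycle through one column gives one cycle if the height is odd and two if it is even, and the latter happens at most once. So $\tau^2$ has at most $c+1$ cycles on $[1,k+c]$.

(b) The product induces a $3$-cycle on $\{x,\,2c-x,\,2c+2+x\}$ for each $x\in[1,c-2]$. It interchanges $c-1$ with $c+1$, and $2c$ with $2c+2$, and fixes the remaining points.
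\end{proof}

\subsection{Primitive groups}

We use two results which force a primitive group to be large. The first is due to Jordan.

\begin{lemma}\label{jordan}{\rm\cite[Theorem 13.3]{WI}}
A primitive subgroup of $S_n$ containing a transposition or a $3$-cycle contains $A_n$.
\end{lemma}

The second was conjectured, and reduced to classical groups, by M. Giudici, C. E. Praeger and P. Spiga \cite{GPS}.

\begin{theorem}\label{regular}{\rm\cite[Theorem 1.1]{GS}}
Let $G$ be a finite primitive group on $\Omega$, and suppose that some $z\in G$ has no cycle of length equal to its order. Then there are integers $v\geq5$, $j\geq1$ and $s\geq1$ such that $\Omega$ can be identified with $\Delta^s$, where $\Delta$ is the set of $j$-subsets of $[1,v]$, and
\[
(A_v)^s\trianglelefteq G\leq S_v\wr S_s
\]
in product action.
\end{theorem}

Passing to complements, we may suppose that $j\leq v/2$. In the groups of Theorem~\ref{regular}, elements with disjoint supports are very restricted.

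\begin{lemma}\label{disjoint}
\begin{description}
\item[(a)] If $2\leq j\leq v-2$, then any two non-identity elements of $S_v$ move a common $j$-subset.
\item[(b)] Let $\delta=|\Delta|\geq3$ and $s\geq2$, and let ${\rm Sym}(\Delta)\wr S_s$ act on $\Delta^s$. An element outside the base group fixes at most $\delta^{s-1}$ points. A separated element has at least $2\delta^{s-1}$ non-trivial cycles.
\end{description}
\end{lemma}

\begin{proof}
(a) Let $g$ move $x$ and let $h$ move $y$. It suffices to find a $j$-subset containing exactly one point from each of the pairs $\{x,g(x)\}$ and $\{y,h(y)\}$. If the pairs meet, take a common point and $j-1\leq v-3$ points outside both pairs. If they are disjoint, take one point from each and $j-2\leq v-4$ points outside both.

(b) If an element carries coordinate $i$ to coordinate $i'\neq i$, then the $i'$th entry of any of its fixed points is determined by the $i$th. This gives the first assertion. It follows that every non-identity element, whether in the base group or not, moves at least $2\delta^{s-1}$ points.

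Now let $z=z_1z_2$ be separated. Each of $z_1,z_2$ fixes the support of the other pointwise, so both lie in the base group. If $z_1$ were non-trivial in one coordinate and $z_2$ in a different coordinate, they would move a common point. Hence both act in one and the same coordinate only. In that coordinate $z$ has at least two non-trivial cycles, and each of them gives $\delta^{s-1}$ cycles on $\Delta^s$.
\end{proof}

\section{Blocks of imprimitivity}\label{sec:blocks}

In this section $n\geq3$ and $G(K)$ is transitive, so that $\ell\leq m$. In the three lemmas we fix a $G(K)$-invariant partition of $\Omega$ into $N$ blocks, where $1<N<n$. We number the blocks $B_1,\dots,B_N$ in increasing order of their least points. The \emph{diameter} of a block $B$ is $\max B-\min B$.

\begin{lemma}\label{rigid}
\begin{description}
\item[(a)] Let $k\in K$ and let $B$ be a block. If $B\subseteq[1,k]$ then $r_k(B)=\{k+1-x:x\in B\}$, and otherwise $r_k(B)=B$.
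\item[(b)] Any two blocks are isometric subsets of $\mathbb Z$. In particular they all have the same diameter $D\geq1$.
\item[(c)] Let $k\in K$ and let $\bar k$ be the number of blocks contained in $[1,k]$. Then these blocks are $B_1,\dots,B_{\bar k}$, and $r_k$ induces the prefix reversal $r_{\bar k}$ on the set of indices $[1,N]$.
\end{description}
\end{lemma}

\begin{proof}
A block which is not contained in $[1,k]$ contains a fixed point of $r_k$, and this gives (a). So every generator maps every block to an isometric copy of itself, and (b) follows by transitivity. As $\max B_i=\min B_i+D$, the blocks contained in $[1,k]$ are the first $\bar k$ blocks. They are permuted by $r_k$, which takes the block with least point $x$ to the block with least point $k+1-D-x$. Hence $r_k$ reverses their order, and by (a) it fixes the other blocks.
\end{proof}

We call $x\in[0,n]$ a \emph{cut} if $[1,x]$ is a union of blocks, and a \emph{proper cut} if moreover $0<x<n$.

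\begin{lemma}\label{cut}
If there is a proper cut, then $K$ is divisible.
\end{lemma}

\begin{proof}
Let $e$ be the least proper cut. Since $B_1\subseteq[1,e]$, we have $1\leq D<e<n$. Let $k\in K$ with $k>e$. Then $[k-e+1,k]=r_k([1,e])$ is a union of blocks. A block meeting both $[1,k]$ and $[k+1,n]$ would have to avoid this interval, so its diameter would exceed $e$, which is impossible. Therefore $k$ is a cut. It follows that $k-x$ is a cut whenever $x\leq k$ is a cut.

Consider the partition of $\Omega$ into the intervals $[x+1,y]$, where $x<y$ are consecutive cuts. We have just seen that $r_k$ permutes its parts if $k\in K$ and $k>e$, while for $k\leq e$ it preserves each part. By transitivity all parts have size $e$. Thus every cut is a multiple of $e$, and in particular so is every $k\in K$ with $k>e$.
\end{proof}

\begin{lemma}\label{nocut}
If there is no proper cut and $N\geq3$, then $K$ is divisible or $K=\{n-1,n\}$.
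\end{lemma}

\begin{proof}
Put $M=\bar m$ and $L=N-M$, so that $L\geq1$. By Lemma~\ref{rigid}(c), the transitive group induced on $[1,N]$ is generated by $r_N$ and by prefix reversals of length at most $M$. If $N>2M$, then $[M+1,N-M]$ is non-empty and invariant. Hence $M=0$ and the induced group is $\la r_N\ra$, contrary to $N\geq3$. So $N\leq2M$, and Lemma~\ref{columns} applies to both pairs $(n,m)$ and $(N,M)$. We call their columns \emph{point columns} and \emph{index columns}, respectively. The point columns have height $q$ or $q+1$, where $q=\lfloor n/\ell\rfloor$.

Write $w(x)=i$ if $x\in B_i$, and put $\theta=r_Nr_M$. Since $r_nr_m$ induces $\theta$ on the indices,
\begin{equation}\label{step}
w(x+\ell)=\theta(w(x))\qquad\mbox{for } x\leq m.
\end{equation}
By the definition of $M$, and then by applying $r_n$, we also have
\begin{equation}\label{ends}
w([m+1,n])=[M+1,N],\qquad w([1,\ell])=[1,L].
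\end{equation}
Define the \emph{level} of $x\in\Omega$ to be $\lceil x/\ell\rceil$, that is, the position of $x$ in its column.

We first determine the levels met by each block. Fix a cycle $Z$ of $\theta$. It consists of one or two index columns of some height $h\geq2$. By (\ref{step}), if $w$ takes a value in $Z$ on some point column, then its values along that column follow the cycle $Z$. By (\ref{ends}) they start at the bottom of an index column and finish at the top of an index column. Hence the height of this point column is a multiple of $h$. Since $h$ cannot divide both $q$ and $q+1$, all the point columns associated in this way with $Z$ have the same height, say $uh$. Again by (\ref{ends}), each bottom index in $Z$ is the first value of $w$ on one of these point columns. Therefore, for $1\leq y\leq uh$, the indices in $Z$ which occur on level $y$ are exactly the images under $\theta^{y-1}$ of the bottom indices in $Z$. This means that, for $i\in Z$, the block $B_i$ meets precisely the $u$ levels
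\begin{equation}\label{levels}
\lceil i/L\rceil,\quad \lceil i/L\rceil+h,\quad\dots,\quad\lceil i/L\rceil+(u-1)h.
\end{equation}

Two points on the same level are at distance less than $\ell$. Since $h\geq2$, two points of $B_i$ on different levels are at distance greater than $\ell$. So $u-1$ is the number of gaps greater than $\ell$ between consecutive points of $B_i$. By Lemma~\ref{rigid}(b), $u$ is therefore independent of $Z$. If $u=1$ then each block lies in a single level, and $\ell$ is a proper cut. Hence $u\geq2$. As $u$ divides the height of every point column, these heights are all equal, so $n=q\ell$. Then $h=q/u$ is also independent of $Z$, and $N=hL$.

Let $U$ be the set of points whose level is divisible by $h$. By (\ref{levels}), $U$ is the union of the blocks $B_i$ with $i>M$. Each of these contains a point greater than $m$, so $U$ is invariant under $r_k$ for every $k\in K\setminus\{n\}$. We claim that
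\begin{equation}\label{cong}
k\equiv-\ell\pmod{h\ell}\qquad\mbox{for all $k\in K$ with $\ell<k<n$.}
\end{equation}
Suppose first that $k\leq(h-1)\ell$. The block $B_1$ meets level $h+1$, so it is fixed by $r_k$ and contains $r_k(1)=k$. But the level of $k$ lies in $[2,h-1]$, contradicting (\ref{levels}). Thus $k>(h-1)\ell$. The set $U\cap[1,k]$ is then non-empty and $r_k$-invariant, with least point $(h-1)\ell+1$. So its greatest point is $k-(h-1)\ell$. The next point is at most $k$ and hence is not in $U$. It follows that $k-(h-1)\ell$ is the last point of a level divisible by $h$, that is, a multiple of $h\ell$. This proves (\ref{cong}).

If $\ell\geq2$, then (\ref{cong}) and $\ell\mid n$ show that $K$ is divisible, with $e=\ell$. Suppose that $\ell=1$. Then $L=1$ by (\ref{ends}), so $h=N$ and the blocks are the residue classes modulo $N$. If $K$ contained some $k<n-1$, then (\ref{cong}) would give $k\equiv-1\pmod N$ and so $k\leq n-1-N$. Then $r_k$ would fix $B_1$, which contains $n-N+1$, and we would get $k=r_k(1)\equiv1\pmod N$. This is impossible for $N\geq3$. Hence $K=\{n-1,n\}$.
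\end{proof}

\begin{proposition}\label{imprimitive}
Let $n\geq3$ and let $K$ be connected. Then $G(K)$ is imprimitive if and only if $K$ is split, or $K$ is divisible, or $K=\{n-1,n\}$ with $n$ composite.
\end{proposition}

\begin{proof}
If $K=\{n-1,n\}$, then $r_nr_{n-1}$ is an $n$-cycle and $G(K)$ is dihedral of order $2n$. This group is primitive exactly when $n$ is prime. If $K$ is split or divisible, then $G(K)$ is imprimitive by Proposition~\ref{reduction}(b) or Lemma~\ref{divisible}. Conversely, suppose that there is a system of $N$ blocks with $1<N<n$. If $N=2$ then $K$ is split, by Proposition~\ref{reduction}(b). If $N\geq3$, then Lemma~\ref{cut} or Lemma~\ref{nocut} applies.
\end{proof}

\section{Cycles of coprime lengths and primitive groups}\label{sec:prim}

A standard way of showing that a primitive group contains $A_n$ is to find an element with cycles of coprime lengths and to isolate one cycle by taking a power (see, for example, \cite[Section 5]{BP}). The elements of Lemma~\ref{separated} usually have many cycles of each length, so we use Theorem~\ref{regular} instead. What rules out the product actions is that these elements have few cycles compared with the number of points fixed by $r_m$.

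\begin{lemma}\label{giant}
Let $n\geq3$ and suppose that $G(K)$ is primitive and contains a separated element with fewer than $2\ell$ non-trivial cycles. Then $G(K)\geq A_n$.
\end{lemma}

\begin{proof}
Let $z=z_1z_2$ be such an element. Theorem~\ref{regular} applies, and we use its notation, with $j\leq v/2$ and $\delta=|\Delta|\geq5$.

Suppose that $s\geq2$. By Lemma~\ref{disjoint}(b) we have $2\delta^{s-1}<2\ell$. Each $r_k$ with $k\in K\setminus\{n\}$ fixes at least $\ell>\delta^{s-1}$ points, and so lies in the base group. However, a primitive group is transitive on the coordinates, since agreement on a proper orbit of coordinates would be a non-trivial invariant equivalence relation. Hence $s=2$ and $r_n$ interchanges the two coordinates. Being an involution, $r_n$ has the form $(\alpha,\beta)\mapsto(g^{-1}(\beta),g(\alpha))$ for some $g\in{\rm Sym}(\Delta)$. It therefore fixes the $\delta$ points $(\alpha,g(\alpha))$, whereas $r_n$ has at most one fixed point.

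Thus $s=1$. Since $z_1$ and $z_2$ lie in $G(K)$ and have disjoint supports, Lemma~\ref{disjoint}(a) gives $j=1$. So $n=v$ and $G(K)\geq A_n$.
\end{proof}

\begin{proposition}\label{primitive}
Let $n\geq3$ and $K\neq\{n-1,n\}$. If $G(K)$ is primitive, then $G(K)\geq A_n$.
\end{proposition}

\begin{proof}
Put $G=G(K)$ and $t=r_nr_m$, and recall that $\ell\leq m$. Since $t(x)=x+\ell$ for $x\leq m$, we have
\begin{equation}\label{shift}
t\,r_{[u,v]}\,t^{-1}=r_{[u+\ell,v+\ell]}\qquad\mbox{whenever } [u,v]\subseteq[1,m].
\end{equation}

Suppose first that $\ell=1$. Then $t=(1\ 2\ \dots\ n)$, and $K$ contains some $k\leq n-2$. We use a $3$-cycle found in \cite{B1}. With $\alpha=(k\ \ k+1\ \dots\ n)$ and $\beta=(1\ k)\,\alpha\,(1\ k)$ we have $r_kt=r_{k-1}\alpha$ and $r_kt^{-1}=r_{[2,k]}\beta^{-1}$. In each of these products the two factors have disjoint supports. Hence
\[
(r_kt)^2(r_kt^{-1})^2=\alpha^2\beta^{-2}=(1\ \ k\ \ k+2),
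\]
and Lemma~\ref{jordan} applies.

From now on let $\ell\geq2$, so that $\ell+1<2\ell$. By (\ref{shift}), $G$ contains $r_{[\ell+1,k+\ell]}\,r_k$ for each $k\in K\setminus\{n\}$. In view of Lemmas~\ref{separated}(a) and~\ref{giant}, we may assume that
\begin{equation}\label{remaining}
\mbox{each $k\in K\setminus\{n\}$ satisfies $k\leq\ell$, or $\ell\mid k$, or $k=2\ell-1$.}
\end{equation}
If the last possibility never occurred, then $\ell$ would divide $m$ and $n$, and $K$ would be divisible with $e=\ell$, contrary to primitivity. So $2\ell-1\in K\setminus\{n\}$.

\medskip\noindent
{\it Case $m=2\ell-1$:}\quad Here $n=3\ell-1$. The set $\{\ell,2\ell\}$ is preserved by $r_n$, by $r_m$, and by every $r_k$ with $k<\ell$. By transitivity and (\ref{remaining}) we must have $\ell\in K$. The supports of $r_\ell$ and of $r_mr_\ell r_m=r_{[\ell,2\ell-1]}$ meet in the single point $\ell$. So the commutator of these two elements is a $3$-cycle, and Lemma~\ref{jordan} applies.

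\medskip\noindent
{\it Case $m>2\ell-1$:}\quad If $\ell=2$, then $r_{2\ell-1}$ is a transposition and we use Lemma~\ref{jordan} again. Let $\ell\geq3$. By (\ref{remaining}), $\ell$ divides $m$, so $\ell$ divides $n$ and $n\geq3\ell$. Now $G$ contains $r_nr_{2\ell-1}r_n=r_{[n-2\ell+2,n]}$. Using (\ref{shift}) to move this interval down by $\ell$, a total of $n/\ell-3$ times, we find that $r_{[\ell+2,3\ell]}\in G$. The result follows from Lemmas~\ref{separated}(b) and~\ref{giant}.
\end{proof}

This completes the proof of Theorem B.

\section{Generating sets for symmetric and alternating groups}\label{sec:gen}

We can now deduce the criteria stated in the introduction.

\begin{proof}[Proof of Theorem A]
For $n\geq4$ the group $A_n$ is primitive and has order greater than $2n$. So, by Proposition~\ref{primitive}, $G(K)\geq A_n$ if and only if $G(K)$ is primitive and $K\neq\{n-1,n\}$. The criterion now follows from Propositions~\ref{reduction}(a) and~\ref{imprimitive}. Finally, $r_k$ is a product of $\lfloor k/2\rfloor$ transpositions, and so it is even exactly when $k\equiv0$ or $1\pmod4$.
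\end{proof}

\begin{proof}[Proof of Corollary C]
(a) Put $g=\gcd\{n-k:k\in K\}$. If $g\geq3$, the points congruent to $1$ or $n$ modulo $g$ form a proper invariant subset. If all elements of $K\setminus\{n\}$ are odd, then the partition into odd and even points is invariant. If $g=2$ and some element of $K$ is even, then $K$ is divisible with $e=2$. So the two conditions are necessary.

Assume that they hold. Let $f:\Omega\to\{\pm1\}$ be $\varepsilon_k$-symmetric on $[1,k]$ for each $k\in K$, where $\varepsilon_n=\varepsilon$ and $\varepsilon_k=1$ for $k<n$. Then $f(x+\ell)=\varepsilon f(x)$ for $x\leq m$, and we extend $f$ to $\mathbb Z$ by this rule. For $k\in K$ the function $x\mapsto\varepsilon_kf(k+1-x)$ obeys the same rule. It agrees with $f$ on $[1,\ell]$, because $k\geq\ell$, and hence everywhere. Consequently
\[
f(x+n-k)=\varepsilon f(k+1-x)=\varepsilon f(x)\qquad\mbox{for all } x\in\mathbb Z,\ k\in K\setminus\{n\}.
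\]
If $\varepsilon=1$ then $f$ is constant, since $g=1$. Thus $G(K)$ is transitive. If $\varepsilon=-1$, then $f$ is non-constant of period $2$, which contradicts $f(1)=f(k)$ for an even $k\in K\setminus\{n\}$. Thus $K$ is not split. If $K$ were divisible, then $e\mid\ell$ by Lemma~\ref{divisible}. So $e\leq\min K$ and $e$ would divide all elements of $K$, contrary to $g=1$. Now apply Theorem A.

(b) We may assume that $n\geq4$. Let $H$ be generated by the reversals $r_k$ and $r_nr_kr_n=r_{[n-k+1,n]}$ for $k\in K\setminus\{n\}$. Then $H$ is normal in $G(K)=H\la r_n\ra$. By Proposition~\ref{reduction}, $H$ is transitive if and only if $K$ is connected and not split. Given $s$ isometries between subintervals of $[1,n]$, the algorithm of I. Agol, J. Hass and W. Thurston \cite[Section 4]{AHT} counts the classes of the equivalence relation which they generate, in time polynomial in $s\log n$. This decides whether $H$ is transitive. By Lemma~\ref{divisible}, divisibility of $K$ can then be tested by trying at most $|K|-1$ values of $e$. The other conditions in Theorem A are immediate to check.
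\end{proof}

Our first example shows that no bounded part of $K$ decides the question.

\begin{example}\label{ex:irredundant}
Let $s\geq3$, $n=2^s-1$ and $K=\{2,4,\dots,2^{s-1},n\}$. Then $|K|=s$ and $G(K)=S_n$, but no proper subset of these $s$ reversals generates a transitive subgroup of $S_n$.
\end{example}

\begin{proof}
Each step of the reduction simply removes the largest entry, so $K$ is connected. It is not split because $n$ is odd, and it is not divisible because $\gcd(m,n)=1$. Since $2\in K$, Theorem A gives $G(K)=S_n$. The generators contain $\sum_{k\in K}\lfloor k/2\rfloor=n-1$ transpositions in all, and fewer than $n-1$ transpositions cannot connect $n$ points.
\end{proof}

The second example shows that Theorem B(c) does not extend to reversals of arbitrary intervals.

\begin{example}\label{ex:fano}
The subgroup $\la r_{[1,4]},r_{[2,6]},r_{[3,7]}\ra$ of $S_7$ is primitive, is not dihedral, and does not contain $A_7$.
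\end{example}

\begin{proof}
The generators are $(1\,4)(2\,3)$, $(2\,6)(3\,5)$ and $(3\,7)(4\,6)$, so the group is transitive of prime degree. It is not dihedral, as these involutions have three fixed points. It preserves the Fano plane with lines $125$, $136$, $147$, $237$, $246$, $345$, $567$.
\end{proof}

\section{Signed and coloured prefix reversals}\label{sec:signed}

In this section $n\geq5$ and $n\in K\subseteq[1,n]$. We put $W=C_d\wr S_n$ and $X=\la\tilde r_k:k\in K\ra$. We denote by $V\cong(\mathbb Z/d\mathbb Z)^n$ the group of diagonal matrices in $W$. The image of $X$ in $W/V=S_n$ is $G(K\setminus\{1\})$.

\begin{lemma}\label{nonscalar}
Let $d=2$. If $G(K\setminus\{1\})=S_n$ and $K$ contains an odd number $k<n$, then $X\cap V$ contains a non-scalar matrix.
\end{lemma}

\begin{proof}
Suppose that $X\cap V\leq\{\pm1\}$. Then each $3$-cycle $(x\ y\ z)$ has a unique preimage $g_{xyz}$ of order $3$ in $X$. Having odd order, $g_{xyz}$ fixes $v_i$ for every $i\notin\{x,y,z\}$. Fix $x=(k+1)/2$ and $y=n$, and write $g_{xyz}(v_x)=\eta_zv_y$ for $z\notin\{x,y\}$.

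Let $z,z'$ be distinct points outside $\{x,y\}$, and choose a fifth point $z''$. By uniqueness, conjugation by $g_{zz'z''}$ takes $g_{xyz}$ to $g_{xyz'}$. Since $g_{zz'z''}$ fixes $v_x$ and $v_y$, we get $\eta_z=\eta_{z'}$. So $\eta_z$ does not depend on $z$. On the other hand, $\tilde r_k$ negates $v_x$ and fixes $v_y$, and conjugating by it gives $\eta_{r_k(z)}=-\eta_z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem D]
The condition $G(K\setminus\{1\})=S_n$ is necessary, so assume that it holds. Write $V$ additively. Then $T=X\cap V$ is an $S_n$-submodule of $V$, and $X=W$ if and only if $T=V$. This holds if and only if $T+pV=V$ for each prime $p$ dividing $d$, that is, if and only if $X$ maps onto $C_p\wr S_n$ for each such $p$. We may therefore assume that $d=p$ is prime.

Let $V_0$ be the submodule of vectors with coordinate sum $0$. If $T$ contains a vector $\lambda$ with $\lambda_x\neq\lambda_y$, then it contains $\lambda-(x\ y)\lambda$, whose images under $S_n$ span $V_0$. Thus $T\geq V_0$ as soon as $T$ contains a non-constant vector.

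Let $p$ be odd. For $k\in K$ the element $\tilde r_k^{\,2}$ of $T$ is the vector $(2,\dots,2,0,\dots,0)$ with $k$ non-zero entries. Taking $k<n$ we get $T\geq V_0$. By Theorem A some $k\in K$ is not divisible by $p$, and for this $k$ we have $\tilde r_k^{\,2}\notin V_0$. Hence $T=V$.

Now let $p=2$. If all elements of $K\setminus\{n\}$ are even, then every generator maps $\sum_x(-1)^xv_x$ to itself or to its negative, and so $X\neq W$. Suppose then that $K$ contains an odd number less than $n$. By Lemma~\ref{nonscalar} we have $T\geq V_0$, so $|W:X|\leq2$. The group $W$ has exactly three subgroups of index $2$. They are the kernels of the sign of the underlying permutation, of the product of the non-zero entries, and of the determinant. These characters take on $\tilde r_k$ the values
\[
(-1)^{\lfloor k/2\rfloor},\qquad(-1)^k,\qquad(-1)^{\lceil k/2\rceil},
\]
respectively. By our assumptions the first two are non-trivial on $X$. Therefore $X=W$ if and only if $\lceil k/2\rceil$ is odd for some $k\in K$, that is, if and only if some $k\in K$ is congruent to $1$ or $2$ modulo $4$.
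\end{proof}

\end{document}
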